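# Approximating network reliability deterministically in subexponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reliability of a graph is the probability that it stays connected when its edges fail independently. We give a deterministic algorithm that approximates the reliability of any graph with $n$ vertices within relative error $n^{-1/60}$ in $\exp(O(n^{59/60}))$ time, provided each edge survives with probability at least $n^{-1/60}$. In particular, connected spanning subgraphs can be approximately counted in deterministic subexponential time. The algorithm reduces the problem to expanders, whose reliability it recovers from two values of a polynomial with no zeros in the open unit disc.

## 1. Introduction and main results

**(1.1) Network reliability.** Let $G=(V,E)$ be an undirected graph, possibly with multiple edges, with a probability $p_e$ attached to each edge. Let $\omega\subset E$ contain each edge $e$ independently with probability $p_e$. We identify $\omega$ with the graph $(V,\omega)$. The *all-terminal reliability* of $G$ is
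$$R(G)=\mathbf P(\omega\text{ is connected}).$$
Randomized algorithms approximate $R(G)$ in polynomial time. We ask whether a deterministic algorithm can do so on all graphs in time $\exp(n^{1-\gamma})$ for some $\gamma>0$, and we show that it can.

**(1.2) Theorem.** *There is a deterministic algorithm which, given a connected graph $G$ with at most $n$ vertices and rational probabilities $n^{-1/60}\le p_e\le 1$, computes a number $\tilde R>0$ with*
$$|\ln \tilde R-\ln R(G)|\le n^{-1/60}.$$
*Its running time is $\exp(O(n^{59/60}))$ times a polynomial in the input size.*

There is no assumption on the degrees or on the number of edges. Since $n$ is only an upper bound for $|V|$, any relative error $\epsilon$ can be reached with $\exp(O(n^{59/60}+\epsilon^{-59}))$ as the exponential factor. We do not obtain a polynomial time scheme, and that problem remains open. The exponent has not been optimized.

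**(1.3) Connected subgraphs and the Tutte polynomial.** If all $p_e=1/2$, then $2^{|E|}R(G)$ is the number of connected spanning subgraphs of $G$. More generally, if all $p_e=1-1/y$, then the Tutte polynomial satisfies
$$T_G(1,y)=y^{|E|}(y-1)^{1-|V|}R(G).$$
So Theorem 1.2 applies to $T_G(1,y)$ for every fixed rational $y>1$.

**(1.4) Earlier work.** Computing $R(G)$ exactly is #P-hard [PB83]. Up to polynomial factors, it can be done in time $3^n$ [Bu80] and in time $2^n$ [B+08]. Guo and Jerrum [GJ19] gave the first fully polynomial randomized approximation scheme, by analyzing the cluster-popping algorithm of Gorodezky and Pak [GP14]. Feng, Guo and Zhang [FGZ26] recently reached $\tilde O(|E|+n^2/\epsilon^2)$ randomized time for a fixed failure probability.

Deterministic approximation has lately advanced for matchings and spin systems [YZ26] and for the permanent [KLM26]. For reliability on general graphs, we know of no earlier deterministic algorithm that achieves even a constant factor in time $\exp(n^{1-\gamma})$, also when all $p_e=1/2$.

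**(1.5) The method.** We either split the graph along a small separator or use its expansion. Jerrum and Vazirani [JV96] used such a dichotomy in a randomized algorithm for the permanent.

On an expander we relax connectivity, asking only that every component meet a sparse random set of vertices. The relaxed probability is a value of a zero-free polynomial, so it can be computed by Barvinok's interpolation method [Ba16], [BS16].

Most of the work goes into undoing the relaxation. We show that the logarithm of the relaxed probability is almost linear in the density of the random set, with intercept $\ln R(G)$. Components of intermediate size are excluded by a comparison with random spanning trees, based on [Cr69] and [FM92]. Small components are controlled by the concentration inequality of [CGM21].

**(1.6) Notation.** We fix $n$ and put
$$x=\lfloor n^{1/56}\rfloor .$$
We assume that $n$ exceeds a sufficiently large absolute constant, since otherwise $R(G)$ can be computed exactly. In particular, $p_e\ge 1/x$. All implied constants are absolute.

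The number of vertices of the graph at hand is $N\le n$. For $X\subset V$, let $\partial X$ be the set of edges with exactly one endpoint in $X$, and let $\Gamma(X)$ be the set of vertices outside $X$ with a neighbor in $X$. The graph $G/X$ is obtained by identifying the vertices of $X$ and deleting loops. For a partition $\pi$ of a set of vertices, $G/\pi$ is obtained by doing this to each block.

## 2. The algorithm

**(2.1) A polynomial.** Let
$$Q(z)=\mathbf E\prod_C\left(1-z^{|C|}\right),$$
where $C$ ranges over the vertex sets of the components of $\omega$. Then $Q(0)=1$ and $\deg Q\le N$.

**(2.2) Theorem.** *If $z\in\mathbb C$ and $|z|<1$, then $Q(z)\ne0$.*

We prove this in Section 3. It has the following consequence.

**(2.3) Lemma.** *Suppose that $N>n/x$ and $h\in\{x/N,\,2x/N\}$. Then $\ln Q(e^{-h})$ can be computed within additive error $O(n^{-3})$ in $\exp(O(nx^{-1}\ln^2n))$ arithmetic operations.*

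*Proof.* We use the Taylor estimate of [BS16, Lemma 2.2]. By Theorem 2.2, $Q(z)=\prod_i(1-\zeta_iz)$, with at most $N$ factors and all $|\zeta_i|\le1$. Hence for $0<z<1$ the Taylor polynomial of $\ln Q$ of degree $d$ at $0$ has error at most $Nz^{d+1}/(1-z)$. For $z=e^{-h}$ and $d=\lceil 5(N/x)\ln n\rceil$, this is at most $n^{-3}$. The Taylor polynomial is found from the coefficients of $Q$ up to degree $d$, using $Q'=Q\cdot(\ln Q)'$.

For disjoint $A,B\subset V$, let $q(A,B)$ be the probability that all edges between $A$ and $B$ fail. Let $g(A)=\mathbf E(-1)^{c(A)}$, where $c(A)$ is the number of components of $\omega[A]$. Expanding the product in (2.1), we get
$$Q(z)=\sum_{A\subset V}q(A,V\setminus A)\,g(A)\,z^{|A|}.$$
Conditioning on the component of a vertex $v\in A$ in $\omega[A]$ gives
$$
\begin{aligned}
1&=\sum_{v\in C\subset A}R(G[C])\,q(C,A\setminus C),\\
g(A)&=-\sum_{v\in C\subset A}R(G[C])\,q(C,A\setminus C)\,g(A\setminus C).
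\end{aligned}\tag{2.3.1}
$$
These relations determine $R(G[A])$ and $g(A)$ for all $|A|\le d$ in $n^{O(d)}$ operations. ∎

**(2.4) Definition.** A connected simple graph with $1/x\le p_e<1$ for all $e$ is *reduced* if
$$n/x<N\le n,\qquad |E|\le10xN\ln n,$$
and
$$|\Gamma(X)|\ge |X|/x\quad\text{for all } X\subset V \text{ with } |X|\le N/2. \tag{2.4.1}$$
Note that a reduced graph has $N\ge x^{55}$.

**(2.5) Theorem.** *If $G$ is reduced, then*
$$\ln R(G)=2\ln Q\left(e^{-x/N}\right)-\ln Q\left(e^{-2x/N}\right)+O(x^{-3}\ln n).$$

The proof occupies Sections 4–7.

To reach reduced graphs, we need to combine approximations across a separator. Suppose that $G$ is the union of edge-disjoint graphs $G_1$ and $G_2$ whose vertex sets intersect in $K\neq\emptyset$. For partitions $\sigma,\pi$ of $K$, write $\sigma\sim\pi$ if their join has a single block.

**(2.6) Lemma.** *Suppose that for all partitions $\pi,\sigma$ of $K$ we are given numbers $r_1(\pi)$ within a factor $e^{\epsilon_1}$ of $R(G_1/\pi)$, and $r_2(\sigma)$ within a factor $e^{\epsilon_2}$ of $R(G_2/\sigma)$. Then the linear system*
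$$y_\sigma\ge0,\qquad e^{-\epsilon_1}r_1(\pi)\le\sum_{\sigma:\ \sigma\sim\pi}y_\sigma\le e^{\epsilon_1}r_1(\pi)\quad\text{for all }\pi$$
*is feasible. For any solution, $\sum_\sigma y_\sigma r_2(\sigma)$ is within a factor $e^{2\epsilon_1+\epsilon_2}$ of $R(G)$.*

*Proof.* Let $a_\sigma$ be the probability that all components of the random subgraph of $G_1$ meet $K$ and that they induce the partition $\sigma$ on $K$. Define $b_\pi$ in the same way for $G_2$. Then
$$R(G_1/\pi)=\sum_{\sigma:\ \sigma\sim\pi}a_\sigma,\qquad R(G_2/\sigma)=\sum_{\pi:\ \sigma\sim\pi}b_\pi,\qquad R(G)=\sum_\pi b_\pi R(G_1/\pi).$$
Thus $y=a$ is feasible. For any solution $y$,
$$\sum_\sigma y_\sigma R(G_2/\sigma)=\sum_\pi b_\pi\sum_{\sigma:\ \sigma\sim\pi}y_\sigma .$$
Each inner sum is within a factor $e^{2\epsilon_1}$ of $R(G_1/\pi)$. Since all terms are non-negative, the claim follows. ∎

**(2.7) The algorithm.** On a graph with at most $N$ vertices we allow the logarithmic error
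$$\epsilon(N)=\kappa\left(\frac{Nx}{n}\right)^2,\qquad\text{where}\quad \kappa=x^{-3}\ln^2n .$$
Each call first contracts the edges with $p_e=1$. It then replaces each class of parallel edges by one edge that survives when at least one of them does. This preserves $R(G)$ and the bound $p_e\ge1/x$. The call then executes the first applicable step below.

1. If $G$ is disconnected, return $0$. If $N\le n/x$, compute $R(G)$ exactly from (2.3.1).
2. Let $k=\lceil10x\ln n\rceil$. If some $G[X]$ with $|X|\ge2$ is $k$-edge-connected, return the answer for $G/X$.
3. If some $X$ violates (2.4.1), let $K=\Gamma(X)$ and $G_1=G[X\cup K]$. Let $G_2$ have vertex set $V\setminus X$ and the remaining edges. Recurse on all $G_1/\pi$ and $G_2/\sigma$, and apply Lemma 2.6 with $\epsilon_1=\epsilon(1.2|X|)$ and $\epsilon_2=\epsilon(N-|X|)$.
4. Otherwise, apply Theorem 2.5 and Lemma 2.3.

To carry out Step 2, we split the graph repeatedly along cuts with fewer than $k$ edges. Either we find $X$, or we reach single vertices and conclude that $|E|\le(k-1)(N-1)$. So the graph in Step 4 is reduced. Contraction is also used to sparsify reliability instances in [FGZ26].

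To carry out Step 3, we enumerate the sets $K'$ of at most $n/x$ vertices. For each one, subset-sum dynamic programming finds a union $X$ of components of $G-K'$ with $x|K'|<|X|\le N/2$, if there is one.

**(2.8) Proof of Theorem 1.2.** We check the error bound by induction on $N$. It is clear in Steps 1 and 4.

In Step 2, the graph $G[X]$ has at most $n^{2i}$ cuts of size at most $ik$, for each integer $i\ge1$ [KS96]. Hence
$$1-R(G[X])\le\sum_{i\ge1}n^{2(i+1)}e^{-ik/x}\le2n^{-6}.$$
Also $R(G[X])\,R(G/X)\le R(G)\le R(G/X)$. The added error is therefore $O(n^{-6})$, while $\epsilon(N)-\epsilon(N-1)\ge\kappa/n$.

In Step 3, the subproblems have at most $1.2|X|$ and $N-|X|$ vertices respectively. With $\xi=|X|/N\le1/2$, the error is at most
$$\left(2(1.2\xi)^2+(1-\xi)^2\right)\epsilon(N)\le(1-0.06\,\xi)\,\epsilon(N).$$

Steps 2–4 all leave room for a further error $O(n^{-3})$. So we may use rational tolerances in Lemma 2.6 and round all outputs to polynomially many bits. At the top level the error is at most $\epsilon(n)=x^{-1}\ln^2n\le n^{-1/60}$.

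Next, the recursion tree has at most $n^{3N/x}$ leaves. Indeed, in Step 3 we have $1\le|K|<|X|/x$. There are at most $2n^{|X|/x}$ subproblems, each with at most $N-0.8|X|$ vertices, and
$$2n^{|X|/x}\,n^{3(N-0.8|X|)/x}\le n^{3N/x}.$$
The depth is at most $n$. The work at each node, including the linear program, is $\exp(O(nx^{-1}\ln^2n))$ times a polynomial in the input size. Since $nx^{-1}\ln^2n=O(n^{59/60})$, the theorem follows. ∎

## 3. Zeros

In this section we prove Theorem 2.2. We use the directed model behind cluster popping [GP14], [GJ19], followed by the standard induction for Shearer's polynomial, see [SS05].

Replace each edge $e$ by two opposite arcs, and keep each arc independently with probability $p_e$. For any $S\subset V$, the probability that every vertex has a directed path to $S$ equals the probability that every component of $\omega$ meets $S$ (cf. [Ba80]). To see this, grow the set of vertices known to reach $S$ by testing edges that enter it. Each edge is tested at most once and in one direction, so the two processes have the same law.

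Call a non-empty set $C$ a *sink* if the kept arcs make it strongly connected and no kept arc leaves it. Let $\theta_C$ be the probability of this event. The event depends only on arcs with tails in $C$, so disjoint sets give independent events. Distinct sinks are disjoint. Every vertex reaches $S$ if and only if no sink lies in $V\setminus S$.

For $X\subset V$, define
$$Q_X(z)=\sum_{\mathcal C}\ \prod_{C\in\mathcal C}\left(-\theta_Cz^{|C|}\right),$$
where $\mathcal C$ ranges over families of pairwise disjoint non-empty subsets of $X$.

Let $0\le z<1$, and let $X'$ contain each vertex of $X$ independently with probability $z$. By inclusion-exclusion, $Q_X(z)$ is the probability that $X'$ contains no sink. Hence $Q_X(z)>0$ on $[0,1)$. By the equivalence of the two models, $Q_V=Q$.

Now fix $z\in\mathbb C$ with $|z|=t<1$. We prove by induction on $|X|$ that $Q_X(z)\ne0$ and
$$\left|\frac{Q_X(z)}{Q_{X-v}(z)}\right|\ge\frac{Q_X(t)}{Q_{X-v}(t)}\quad\text{for all } v\in X. \tag{3.1}$$
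We have
$$\frac{Q_X(z)}{Q_{X-v}(z)}=1-\sum_{v\in C\subset X}\theta_Cz^{|C|}\,\frac{Q_{X\setminus C}(z)}{Q_{X-v}(z)}.$$
Each ratio on the right is a product of reciprocals of ratios (3.1) for smaller sets. So its absolute value is at most its value at $t$. The triangle inequality gives (3.1), and hence $Q_X(z)\ne0$. ∎

## 4. Forests and resistances

From now on $G$ is reduced. Let $\lambda_e=p_e/(1-p_e)\ge1/x$. For a set $F$ of edges, let $\lambda(F)=\sum_{e\in F}\lambda_e$ and $\lambda^F=\prod_{e\in F}\lambda_e$. We regard the numbers $\lambda_e$ as conductances, and we put
$$\beta=2x^2,\qquad\rho=12x^3,\qquad s=x^{19},\qquad\eta=x^{-4}\ln n .$$

**(4.1) Lemma.**

1. *If $1\le |C|\le2N/3$, then $|C|/\lambda(\partial C)\le\beta$.*
2. *The effective resistance between two disjoint sets of at least $m$ vertices each is at most $\rho/m$.*

*Proof.* For Part 1, apply (2.4.1) to the smaller of $C$ and $V\setminus C$. This gives $|\partial C|\ge|C|/(2x)$.

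For Part 2 we use Alon's inequality [Al86]: if $|\Gamma(X)|\ge c|X|$ for all $|X|\le N/2$, then the second smallest eigenvalue of the combinatorial Laplacian is at least $c^2/(4+2c^2)$. If $\psi$ equals $1$ on one set and $0$ on the other, and has average $\bar\psi$, then
$$\sum_{uv\in E}\lambda_{uv}(\psi(u)-\psi(v))^2\ge\frac1{6x^3}\sum_{v}(\psi(v)-\bar\psi)^2\ge\frac m{12x^3}.$$
The claim follows from Dirichlet's principle. ∎

**(4.2) Weighted forests.** Fix a non-empty set $S\subset V$ and let
$$R_S=R(G/S)=\mathbf P(\text{every component of $\omega$ meets }S).$$
We work in $G/S$, keeping parallel edges distinct, and call the image $r$ of $S$ the *root*.

Order the edges. For a forest $F$, call $e\notin F$ *active* if its endpoints are joined in $F$ by a path whose edges all precede $e$. Let
$$\Phi(F)=\prod_{e\text{ active}}(1+\lambda_e),\qquad w(F)=\lambda^F\,\Phi(F).$$
The edge sets whose greedy spanning forest is $F$ are exactly the unions of $F$ with a set of active edges [Cr69]. So $w(F)$ is proportional to the probability that the greedy spanning forest of $\omega$ in $G/S$ is $F$. An active edge stays active when the forest grows, so
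$$\Phi(F)\le\Phi(F')\quad\text{for forests }F\subset F'. \tag{4.2.1}$$

Below, $T$ always denotes a spanning tree of $G/S$, and $W=\sum_Tw(T)$. Likewise, $F$ denotes a spanning forest with two trees, and $C(F)$ is the vertex set of the tree that does not contain $r$. Thus
$$\mathbf P(C\text{ is the only component of $\omega$ that misses }S)=\frac{R_S}W\sum_{F:\ C(F)=C}w(F). \tag{4.2.2}$$

**(4.3) A coupling.** We need two facts about a connected weighted graph with distinct vertices $a$ and $b$.

First, by Kirchhoff's formula, the sum of $\lambda^F$ over two-tree spanning forests separating $a$ from $b$ equals $\sum_T\lambda^T$ times the effective resistance between $a$ and $b$.

Second, choose such a forest $F$ with probability proportional to $\lambda^F$, and a spanning tree $T$ with probability proportional to $\lambda^T$. Then they can be coupled so that $F\subset T$. This follows from the Feder–Mihail theorem [FM92], applied after adding an edge $ab$, together with Strassen's theorem. See [LP16, Chapters 4 and 10].

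**(4.4) Lemma.** *For every non-empty $S$ we have $R_S\le(1+\rho)^{|S|-1}R(G)$.*

*Proof.* If $|S|=1$, then $R_S=R(G)$. For $v\notin S$, formula (4.2.2) gives
$$\frac{R_{S\cup\{v\}}-R_S}{R_S}=\frac1W\sum_{F:\ v\in C(F)}w(F).$$
By (4.3) and (4.2.1), the right side is at most the effective resistance between $v$ and $S$. By Lemma 4.1, it is at most $\rho$. ∎

We get a better bound if we first contract a large subtree on each side.

For a tree $T$ and a vertex $u\ne r$, let $e_1,e_2,\ldots$ be the edges of the path from $u$ to $r$, in that order. Let $C_i$ be the component of $u$ in $T-e_i$, so that $C_1\subset C_2\subset\cdots$. Let $d_T(u,v)$ be the size of the first $C_i$ that contains $v$, or $\infty$ if there is none. With $C_0=\emptyset$, we have
$$\sum_v\frac1{d_T(u,v)}=\sum_i\frac{|C_i|-|C_{i-1}|}{|C_i|}\le1+\ln N. \tag{4.4.1}$$

**(4.5) Lemma.** *Fix $u,v\in V\setminus S$, a set $J\subset V$ and a number $m\ge1$. Let $\mathcal F$ be the set of forests $F$ such that:*

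- *$u,v\in C(F)$ and $J\cap C(F)=\emptyset$;*
- *the path $A$ from $u$ to $v$ in $F$ has at least $m$ vertices;*
- *the smallest subtree $B$ of $F$ containing $r$ and the image of $J$ covers at least $m$ vertices of $G$.*

*Then*
$$\sum_{F\in\mathcal F}\frac{w(F)}{|C(F)|}\le\frac\rho m\sum_T\frac{w(T)}{d_T(u,v)}.$$

*Proof.* Fix a pair $(A,B)$ that occurs, and contract $A$ and $B$ to vertices $a$ and $b$. The forests in $\mathcal F$ with this pair correspond to the two-tree forests separating $a$ from $b$. The trees $T\supset A\cup B$ correspond to the spanning trees of the contracted graph. By Lemma 4.1, the resistance between $a$ and $b$ is at most $\rho/m$.

In the coupling (4.3) we have $F=T-e_i$ for some $i$ with $v\in C_i$. Hence $|C(F)|\ge d_T(u,v)$, and $\Phi(F)\le\Phi(T)$ by (4.2.1). So the pair $(A,B)$ contributes at most
$$\frac\rho m\sum_{T\supset A\cup B}\frac{w(T)}{d_T(u,v)}.$$
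A tree $T$ appears for at most one pair, because $A$ must be its path from $u$ to $v$, and $B$ must be its smallest subtree containing $r$ and the image of $J$. Summing over the pairs completes the proof. ∎

## 5. Components of intermediate size

For $S\subset V$, let
$$M_S=\sum_{C:\ s<|C|\le2N/3}|C|\ \mathbf P(C\text{ is the only component of $\omega$ that misses }S).$$
Note that $M_\emptyset=0$. We put $R_\emptyset=0$.

**(5.1) Proposition.** *For every $S\subset V$ we have $M_S=O(\eta N)\,R_S$.*

*Proof.* Let $S\ne\emptyset$. Consider the pairs $(F,u)$ with $u\in C=C(F)$ and $s<|C|\le2N/3$. By (4.2.2), it suffices to show that the sum of $w(F)$ over these pairs is $O(\eta NW)$.

Let $\delta=x^{-6}$ and $j=x^{13}$, so that $\delta s=j$. Call $v\in C$ *far* if its distance from $u$ in $F$ is at least $\delta|C|$. Call a vertex of the other tree *deep* if its distance from $r$ in $F$ is at least $N/s$. Each pair falls into at least one of four cases.

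In the first two cases we add an edge of $\partial C$ to $F$. By (4.2.1), $\lambda_ew(F)\le w(F+e)$ for $e\in\partial C$. Lemma 4.1 then gives
$$w(F)\le\frac\beta{|C|}\sum_{e\in\partial C}w(F+e).$$
In the tree $F+e$, the edge $e$ lies on the path from $u$ to $r$. Therefore, for any set $\mathcal P$ of our pairs,
$$\sum_{(F,u)\in\mathcal P}w(F)\le\sum_Tw(T)\sum_{u\ne r}\ \sum_{i:\ (T-e_i,u)\in\mathcal P}\frac\beta{|C_i|}. \tag{5.1.1}$$

*Case 1: there are fewer than $\delta|C|$ far vertices.* The set $C_i$ contains vertices at distances $0,\ldots,i-1$ from $u$. So if $(T-e_i,u)$ is in this case, then $i\le2\delta|C_i|+1\le3\delta|C_i|$. The innermost sum in (5.1.1) is at most
$$\sum_{i\le N}\frac{3\delta\beta}i=O(\eta).$$

*Case 2: $|C|>N/j$ and there are fewer than $N/s$ deep vertices.* By the same reasoning, $e_i$ is among the $3N/s$ edges of the path that are closest to $r$. The innermost sum in (5.1.1) is at most
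$$\frac{3N}s\cdot\frac{\beta j}N=6x^{-4}.$$

*Case 3: $|C|\le N/j$ and there are at least $\delta|C|$ far vertices.* Let $J$ be a uniformly random $j$-subset of $V$. It misses $C$ with probability at least $(1-2/j)^j\ge1/10$. If it does, and $v$ is far, then $F$ satisfies the conditions of Lemma 4.5 with $m=j$.

We sum that lemma over $u$ and $v$, average over $J$, and use (4.4.1). Each pair in this case is counted with total coefficient at least $\delta/10$. So the case contributes at most
$$\frac{10}\delta\cdot\frac\rho j\,(1+\ln N)\,NW=O(\eta NW).$$

*Case 4: $|C|>N/j$, and there are at least $\delta|C|$ far vertices and at least $N/s$ deep ones.* Let $J$ consist of one uniformly random vertex of $V$. It is deep with probability at least $1/s$. If it is, and $v$ is far, then $F$ satisfies the conditions of Lemma 4.5 with $m=N/s$, because $\delta|C|>N/s$. As in Case 3, the contribution is at most
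$$\frac s\delta\cdot\frac{\rho s}N\,(1+\ln N)\,NW=O\left(\frac{x^{47}\ln n}N\right)NW=O(\eta NW).$$

Adding the four bounds completes the proof. ∎

## 6. Small components

Call $C\subset V$ *pendant* in $\omega$ if $1\le|C|\le s$, the graph $\omega[C]$ is connected, and exactly one edge of $\partial C$ belongs to $\omega$. Let
$$f(\omega)=\sum_{C\text{ pendant}}\frac{|C|}{\lambda(\partial C)},\qquad\alpha=\mathbf E\bigl(f(\omega)\mid\omega\text{ is connected}\bigr).$$
Let $f_S(\omega)$ be the same sum restricted to the sets $C$ that miss $S$.

**(6.1) Lemma.** *We have $0\le f\le2s\beta N$ and $0\le f-f_S\le2s\beta|S|$. Adding or deleting one edge changes $f$ by at most $c=4s\beta$.*

*Proof.* Each term of $f$ is at most $\beta$. We claim that a vertex $u$ lies in at most $2s$ pendant sets.

Each such set is the side containing $u$ of a bridge in the component $D$ of $u$. If $|D|\le2s$, there are fewer than $2s$ bridges. If $|D|>2s$, two such sets cannot cover $D$, so they are nested, and there are at most $s$ of them.

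This gives the first two bounds. For the third, note that changing an edge affects only the sets that contain one of its endpoints. ∎

**(6.2) Lemma.** *For $a\ge0$,*
$$\mathbf P\bigl(|f-\alpha|\ge a\mid\omega\text{ is connected}\bigr)\le2\exp\left(-\frac{a^2}{8|E|c^2}\right).$$

*Proof.* Cryan, Guo and Mousa [CGM21] prove the following. Suppose that a distribution on $m$-element sets has a strongly log-concave generating polynomial, and that a function changes by at most $L$ when one element is exchanged. Then the function deviates from its mean by at least $a$ with probability at most $2\exp(-a^2/(2mL^2))$.

We reduce to this by the homogenization used in [A+21]. Let $m=|E|$. The complements $I=E\setminus\omega$ of connected subgraphs are the independent sets of the cographic matroid. The polynomial
$$\sum_Iy^{m-|I|}\prod_{e\in I}\frac{z_e}{\lambda_e}$$
is strongly log-concave [A+24], [BH20]. So is its polarization in $y$ with $m$ auxiliary variables [BH20].

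The polarization defines a distribution on $m$-element sets whose intersection with $E$ has the conditional law of $I$. An exchange alters $\omega$ in at most two edges, so we may take $L=2c$. ∎

## 7. Proof of Theorem 2.5

**(7.1) An auxiliary function.** Let $0\le h\le2x/N$. Let $S$ contain each vertex independently with probability $1-e^{-h}$, and let $\tau$ be uniform in the interval $[N/2,2N/3]$. We take $\omega$, $S$ and $\tau$ to be independent. Then $Q(e^{-h})=\mathbf E R_S$.

Call a component of $\omega$ *minor* if it has at most $\tau$ vertices. At most one component is not minor, and it has more than $N/2$ vertices. Let $\mathcal E$ be the event that every minor component meets $S$, and let
$$Y(h)=\mathbf P(\mathcal E)=\mathbf E\prod_{C\text{ minor}}\left(1-e^{-h|C|}\right).$$
Then
$$Y(h)\ge Y(0)=R(G),\qquad\left(1-e^{-hN/2}\right)Y(h)\le Q(e^{-h})\le Y(h). \tag{7.1.1}$$
By Proposition 5.1,
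$$\mathbf EM_S=O(\eta N)\,Y(h). \tag{7.1.2}$$

If $\mathcal E$ holds, then for more than $N/2$ vertices $v$, all components meet $S\cup\{v\}$. By Lemma 4.4,
$$\mathbf P(\mathcal E\mid S)\le\frac2N\sum_vR_{S\cup\{v\}}\le2(1+\rho)^{|S|}R(G).$$
Consequently,
$$\mathbf P(\mathcal E,\ |S|=k)\le2R(G)\,\frac{\bigl(hN(1+\rho)\bigr)^k}{k!}. \tag{7.1.3}$$

**(7.2) Lemma.** *We have $\mathbf E\bigl(f_S\,\mathbf 1_{\mathcal E}\bigr)=\bigl(\alpha+O(\eta N)\bigr)Y(h)$.*

*Proof.* Let $t=100x^4$. Since $hN(1+\rho)\le26x^4$, inequality (7.1.3) gives
$$\mathbf P(\mathcal E,\ |S|>t)\le2R(G)\,2^{-t}e^{52x^4}\le e^{-x^4}R(G).$$

If $\mathcal E$ holds and $|S|\le t$, then $\omega$ has at most $t+1$ components. For every subgraph $\omega$ with at most $t+1$ components, fix a connected $\omega'\supset\omega$ with at most $t$ extra edges. The probability of $\omega$ is at most $x^t$ times that of $\omega'$. Each $\omega'$ arises from at most $n^{2t}$ subgraphs. By Lemma 6.1, $|f_S(\omega)-f(\omega')|\le2ct$ when $|S|\le t$.

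Let $a=c\sqrt{32|E|\,t\ln n}$. Lemma 6.2 gives
$$\mathbf P\bigl(\mathcal E,\ |S|\le t,\ |f_S-\alpha|>a+2ct\bigr)\le n^{3t}\cdot2n^{-4t}R(G).$$
Since $c=8x^{21}$, $|E|\le10xN\ln n$ and $N\ge x^{55}$, we have
$$a+2ct=O\left(x^{23.5}\sqrt N\ln n\right)=O(\eta N).$$
Finally, $|f_S-\alpha|\le n^2$ always, so the two exceptional events contribute $O(R(G))=O(Y(h))$. ∎

**(7.3) Lemma.** *For $0<h\le2x/N$,*
$$\frac{Y'(h)}{Y(h)}=\alpha+O\left(\eta N+\frac\eta h\right).$$

*Proof.* Let $\mathcal E_C$ be the event that $C$ is a minor component and is the only minor component that misses $S$. Differentiating the product that defines $Y$, we get
$$Y'(h)=\sum_C|C|\,\mathbf P(\mathcal E_C).$$

First consider the terms with $|C|>s$. Condition on $\omega$, on $\tau$, and on the part of $S$ that lies in minor components. The remaining component, if there is one, meets $S$ with probability at least $1-e^{-hN/2}$. By (7.1.2), these terms add up to at most
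$$\frac{\mathbf EM_S}{1-e^{-hN/2}}=O\left(\eta N+\frac\eta h\right)Y(h).$$

Now let $|C|\le s$. Let $\mathcal G_C$ be the event that $C$ is pendant and that $\mathcal E_C$ holds after the unique edge of $\omega\cap\partial C$ is deleted. Adding an edge $e$ multiplies the probability of a subgraph by $\lambda_e$. Hence
$$\mathbf P(\mathcal G_C)=\lambda(\partial C)\,\mathbf P(\mathcal E_C).$$

The event $\mathcal G_C$ implies that $C$ is pendant, that $C$ misses $S$, and that $\mathcal E$ holds. Conversely, these three conditions imply $\mathcal G_C$, unless the other side of the deleted bridge is minor and misses $S$. In that exceptional situation the following event $\mathcal B$ occurs: exactly one component of $\omega$ misses $S$, and its size lies in $(\tau,\tau+s]$. Therefore
$$0\le\mathbf E\bigl(f_S\mathbf 1_{\mathcal E}\bigr)-\sum_{|C|\le s}|C|\,\mathbf P(\mathcal E_C)\le2s\beta N\,\mathbf P(\mathcal B). \tag{7.3.1}$$

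To bound $\mathbf P(\mathcal B)$, consider the event that exactly one component misses $S$ and that it has more than $N/2$ vertices. Sizes above $2N/3$ imply $\mathcal E$, and the other sizes are counted by $M_S$. So this event has probability at most
$$Y(h)+\frac2N\,\mathbf EM_S=O(Y(h)).$$
Since $\tau$ is independent of $(\omega,S)$, we get $\mathbf P(\mathcal B)=O(s/N)\,Y(h)$.

The right side of (7.3.1) is therefore $O(x^{40})Y(h)=O(\eta N)Y(h)$. Lemma 7.2 completes the proof. ∎

**(7.4) Conclusion.** Let $h_0=n^{-3}$. The event that $\mathcal E$ holds and $S=\emptyset$ has probability at most $R(G)$. Summing (7.1.3) over $k\ge1$, we get
$$\ln Y(h_0)=\ln R(G)+O(1/n).$$
Also, $\alpha h_0\le1/n$.

Let $h\in\{x/N,\,2x/N\}$. Integrating the estimate of Lemma 7.3 from $h_0$ to $h$ gives
$$\ln Y(h)=\ln R(G)+\alpha h+O(\eta x+\eta\ln n).$$
By (7.1.1), $\ln Q(e^{-h})=\ln Y(h)+O(e^{-x/2})$. Hence, for both values of $h$,
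$$\ln Q(e^{-h})=\ln R(G)+\alpha h+O(x^{-3}\ln n).$$
Subtracting the equation for $h=2x/N$ from twice the equation for $h=x/N$ eliminates $\alpha$ and proves Theorem 2.5. ∎
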